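\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\kk}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\mathrm{Re\,}}
\renewcommand{\Im}{\mathrm{Im\,}}

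\begin{document}
\title{Exponentially small splitting and exact travelling solitons for the
discrete Schr\"odinger equation with a saturable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the discrete nonlinear Schr\"odinger equation with a saturable
nonlinearity has exponentially localized solitons which travel at constant
speed without radiating. Such waves were found numerically in 2006, and their
existence has rested on computations and formal expansions. We obtain them for
every sufficiently strong coupling. The obstruction to their existence is one
real number, which is exponentially small in the lattice spacing, and we give
an asymptotic formula for it. The formula is governed by the complex points at
which the soliton of the continuum limit meets the poles of the nonlinearity.
Two of these points lie at the same height, so the obstruction oscillates and
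vanishes infinitely often. The same argument yields infinitely many embedded
solitons for a fourth order equation, at parameter values which had been
predicted formally.
\end{abstract}

\section{Introduction}\label{sec:intro}
A solitary wave which moves along a Schr\"odinger lattice resonates with a
linear mode, and one expects it to radiate. If the wave is wide compared with
the lattice spacing, the radiation is exponentially small. Deciding whether it
vanishes is then a problem of exponentially small splitting of separatrices.
The basic model is the discrete nonlinear Schr\"odinger equation
\begin{equation}\label{eq:DNLS}
 i\dot u_n+J(u_{n+1}-2u_n+u_{n-1})+f(|u_n|^2)u_n=0,\qquad n\in\ZZ,
\end{equation}
where $J>0$ is the coupling. A \emph{travelling soliton} is a nonzero solution
$u_n(t)=e^{i(kn-\Omega t)}U(n-vt)$ such that $v\neq0$ and $U$ tends to zero at
infinity. Whether the usual on-site nonlinearities $f$ admit such solutions is
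a long-standing question (see \cite{Kev09}).

Travelling solitons are known for the integrable lattice of Ablowitz and Ladik
\cite{AL76}, for some other lattices whose nonlinearity couples neighbouring
sites \cite{PMC07}, and for equations designed to have a prescribed solution
\cite{FZK99}. For the cubic case $f(s)=s$ of \eqref{eq:DNLS}, Bernier and Faou
\cite{BF19} constructed waves which travel for long but finite times. Exact
ones are believed not to exist in that case \cite{PR05,OB07}.

The situation seems to be different for the saturable nonlinearity
\begin{equation}\label{def:f}
 f(s)=\frac{s}{1+s},
\end{equation}
which models photorefractive waveguide arrays \cite{HMSK04}. Melvin,
Champneys, Kevrekidis and Cuevas \cite{MCKC06,MCKC08} found numerically several
branches of travelling solitons. Oxtoby and Barashenkov \cite{OB07} recovered
such waves from a formal expansion, as zeros of a numerically computed Stokes
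constant. Alfimov, Medvedeva and Pelinovsky \cite{AMP14} conjectured a general
mechanism: an infinite sequence of radiationless waves should appear when the
limiting wave has a pair of nearest complex singularities off the imaginary
axis. Alfimov, Korobeinikov, Lustri and Pelinovsky \cite{AKLP19} proved that
the continuum soliton of \eqref{def:f} has such a pair. They drew formal and
numerical consequences for standing solitons and for a fourth order model. To
the best of our knowledge, the existence of a travelling soliton of
\eqref{eq:DNLS}--\eqref{def:f} has not been proved for any value of $J$.

In this paper we give such a proof. We take $k\in(0,\pi/2)$ and $\om\in(0,1)$
and we look for solutions
\begin{equation}\label{def:ansatz}
 u_n(t)=e^{i(kn-\Omega t)}\ph\big(\eps(n-vt)\big),
\end{equation}
where
\[
 v=2J\sin k,\qquad \Omega=2J(1-\cos k)-\om,\qquad \eps=(J\cos k)^{-1/2}.
\]
Writing $\tau=\tan k$, the profile $\ph$ has to satisfy the advance-delay
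equation
\begin{equation}\label{eq:profile}
 M\ph=N(\ph),\qquad N(\ph)=\frac{|\ph|^2\ph}{1+|\ph|^2},
\end{equation}
with
\[
\begin{split}
 M\ph(x)=\om\ph(x)&-\frac{\ph(x+\eps)-2\ph(x)+\ph(x-\eps)}{\eps^2}\\
 &-i\tau\,\frac{\ph(x+\eps)-\ph(x-\eps)-2\eps\ph'(x)}{\eps^2}.
\end{split}
\]
As $\eps\to0$, the operator $M$ tends formally to $M_0=\om-\partial_x^2$. The
limit equation $M_0\ph=N(\ph)$ has a unique even positive solution $\ph_0$
which decays at infinity. Its amplitude takes every positive value as $\om$
ranges over $(0,1)$.

We work with the velocities for which there is exactly one resonant mode.
These are given by $k_*<k<\pi/2$, where $\sin k_*\approx0.217$. For them we
prove the following.
\begin{itemize}
\item For each $k$ and $\om$, there is a sequence of couplings $J_j\to\infty$
for which \eqref{eq:DNLS}--\eqref{def:f} has a travelling soliton close to
$\ph_0$. We give the asymptotics of $J_j$.
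\item For \emph{every} large $J$ and each given $\om$, travelling solitons
exist for at least $c\sqrt J$ different velocities.
\item For each $k$ and every large $J$, there is a travelling soliton whose
velocity is exactly $2J\sin k$.
\item Conversely, solitons close to $\ph_0$ exist only near the parameter
values which satisfy an explicit quantization rule.
\end{itemize}
We do not treat moderate couplings, velocities below the threshold, or the
stability of these waves.

The key idea is taken from Guardia and Seara \cite{GS12}. For a pendulum with
a fast meromorphic forcing, they showed that the splitting is decided by the
complex times at which the separatrix hits a pole of the perturbation. They
justified the Melnikov function by controlling the perturbed solutions up to a
distance $\OO(\eps)$ of those points. We follow this plan for
\eqref{eq:profile}, which is not a finite dimensional system. Their
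Hamilton-Jacobi equation is replaced by an estimate on the kernel of $M^{-1}$.
Treating the resonance through a solvability condition goes back to Beale
\cite{Bea91} (see also \cite{Lom00}). Comparing a lattice multiplier with its
continuum limit is in the spirit of Friesecke and Pego \cite{FP99}.

The paper is organized as follows. In Section \ref{sec:Melnikov} we compute
the Melnikov function, state its validity in Theorem \ref{th:Main}, and deduce
the existence of solitons in Corollary \ref{coro:Main}. Section
\ref{sec:Proof} contains the proof of Theorem \ref{th:Main}. In Section
\ref{sec:Fourth} we apply the same method to the fourth order model of
\cite{AKLP19}.

\subsection{Heuristics on the relation between poles and mobility}
The radiation should be proportional to the Fourier transform of $N(\ph_0)$ at
the resonant frequency, which is of order $1/\eps$. For the cubic equation,
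$\ph_0$ is a hyperbolic secant. It has one nearest pole in the upper half
plane, on the imaginary axis, and the transform has constant sign.

For \eqref{def:f}, the relevant points are instead those where $1+\ph_0^2=0$.
They form a symmetric pair $\pm x_0+i\de$, whose contributions interfere and
produce a cosine. These points are lost if $f$ is replaced by a Taylor
polynomial, which is the effect pointed out in \cite{GS12}.

There is a second difference. For the cubic equation, the corrections to
$\ph_0$ at a distance $\OO(\eps)$ of the pole are as large as $\ph_0$, so an
unknown Stokes constant appears. For \eqref{def:f}, the singularity is weaker
by a power of $\log(1/\eps)$. We will see that this small margin is enough for
the Melnikov function to give the true first order.

\section{The Melnikov function and its validity}\label{sec:Melnikov}
We write $\wh F(\xi)=\int_\RR F(x)e^{-i\xi x}dx$. The operators $M_0$ and $M$
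are Fourier multipliers, with symbols $m_0(\xi)=\om+\xi^2$ and
\[
 m(\xi)=\om+\eps^{-2}D(\eps\xi),\qquad
 D(\eta)=2(1-\cos\eta)-2\tau(\eta-\sin\eta).
\]
Note that $D(\eta)=\eta^2-\tau\eta^3/3+\OO(\eta^4)$. Let $\nu\approx4.493$ be
the first positive root of $\tan\nu=\nu$, and let $k_*=\arctan(1/\nu)$.

\begin{lemma}\label{lemma:kappa}
If $k_*<k<\pi/2$, then $D$ has exactly one nonzero real zero $\kk$. It is
simple, it lies in $(0,2\pi)$, and it is a continuous and strictly decreasing
function of $k$.
\end{lemma}
\begin{proof}
We have to solve $g(\eta)=\tau$, where $g=(1-\cos\eta)/(\eta-\sin\eta)$. For
$\eta<0$ one has $g\leq0$. Moreover,
\[
 (\eta-\sin\eta)^2g'(\eta)
 =4\sin\tfrac\eta2\left(\tfrac\eta2\cos\tfrac\eta2-\sin\tfrac\eta2\right).
\]
Hence $g'<0$ on $(0,2\pi)$, where $g$ decreases from $+\infty$ to $0$. On
$[2\pi,\infty)$, the maximum of $g$ is attained at a point where
$\tan(\eta/2)=\eta/2$. There $g=\cot(\eta/2)=2/\eta\leq1/\nu<\tau$.
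\end{proof}

From now on, $(k,\om)$ belongs to a fixed compact set
$\PP\subset(k_*,\pi/2)\times(0,1)$. The constants $C,c>0$ and the symbols
$\OO$ and $o$ are uniform on $\PP$. We set
\[
 \La=1+\log\frac1\eps,\qquad \mu=\frac12\min_\PP\sqrt\om,\qquad
 |\ph|_\mu=\sup_{x\in\RR}e^{\mu|x|}|\ph(x)|.
\]
By the implicit function theorem, $m$ has a simple real zero
\begin{equation}\label{def:xi}
 \xi_\eps=\frac\kk\eps+\OO(\eps).
\end{equation}
Every integrable solution of \eqref{eq:profile} satisfies
$\wh{N(\ph)}(\xi_\eps)=0$. Replacing $\ph$ by $\ph_0$ in this condition, we
obtain the Melnikov function
\begin{equation}\label{def:Melnikov}
 \MM=\int_{-\infty}^{+\infty}N(\ph_0(x))\,e^{-i\xi_\eps x}\,dx.
\end{equation}

\subsection{The Melnikov function}
To evaluate \eqref{def:Melnikov} we need the singularities of $\ph_0$. Let
\[
 b=1-\om,\qquad L(s)=\frac{\log(1+s)}{s}=\int_0^1\frac{d\theta}{1+\theta s},
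\]
and let $s_*>0$ be the solution of $L(s_*)=b$. The soliton satisfies
$\ph_0(0)^2=s_*$ and
\begin{equation}\label{eq:soliton}
 \ph_0''=-b\ph_0+\frac{\ph_0}{W_0},\qquad
 (\ph_0')^2=\ph_0^2\big(L(\ph_0^2)-b\big),\qquad W_0=1+\ph_0^2.
\end{equation}
We define the continuous functions of $\om$
\begin{equation}\label{def:x0}
 \de=\frac{\pi}{2\sqrt\om},\qquad
 x_0=\mathrm{p.v.}\int_{-1}^{s_*}\frac{ds}{2s\sqrt{L(s)-b}},
\end{equation}
and we put $z_0=x_0+i\de$. For complex $x$, we call $d=d(x)$ the minimum of
$1$ and the distance from $x$ to the four points $\pm x_0\pm i\de$. We also
write $\ell=1+\log(1/d)$, so that $d\ell\leq1$.

The quadruplet of singularities in the next proposition was found in
\cite{AKLP19}. We include a proof because we need two-sided bounds.

\begin{proposition}\label{prop:Sing}
One has $x_0>\pi/(2\sqrt{1-\om})$. The function $\ph_0$ extends
holomorphically to $|\Im x|<\de$ and continuously to the closed strip. As
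$t=x-z_0\to0$ within the strip,
\begin{equation}\label{eq:local}
 \ph_0\to-i,\qquad \ph_0'=i\sqrt\ell\,(1+o(1)),\qquad
 W_0=2t\sqrt\ell\,(1+o(1)).
\end{equation}
In the whole strip, $c\,d\sqrt\ell\leq|W_0|\leq C\,d\sqrt\ell$ and
\begin{equation}\label{eq:bounds}
 e^{\sqrt\om|\Re x|}\,\big|\ph_0^{(j)}(x)\big|\leq
 \begin{cases}
 C,&j=0,\\ C\ell^{1/2},&j=1,\\ Cd^{1-j}\ell^{-1/2},&j=2,3,4.
 \end{cases}
\end{equation}
\end{proposition}
\begin{proof}
For $\Im s<0$ we have $\Im L(s)>0$, so the principal root $\sqrt{L(s)-b}$ lies
in the open first quadrant. Therefore
\[
 X(s)=\int_s^{s_*}\frac{d\sigma}{2\sigma\sqrt{L(\sigma)-b}}
\]
is holomorphic in the lower half plane, and continuous up to
$\RR\setminus\{0\}$. On $(0,s_*]$ it is the inverse of $x\mapsto\ph_0(x)^2$,
$x\geq0$. Near $s=0$, the function $X+\log s/(2\sqrt\om)$ is holomorphic and
real on the real axis. Near infinity,
$X=i\log s/(2\sqrt b)+\mathrm{const}+o(1)$. The boundary values of $X$ are as
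follows.
\begin{itemize}
\item The interval $(0,s_*]$ is mapped onto $[0,+\infty)$.
\item The half line $[s_*,\infty)$ is mapped onto the positive imaginary axis.
In particular, the constant in the expansion at infinity is imaginary.
\item The interval $[-1,0)$ is mapped onto the half line $z_0+[0,+\infty)$.
\item As $s$ decreases from $-1$ to $-\infty$, we have $\Im L>0$. So $\Im X$
increases strictly to $+\infty$, and $\Re X$ decreases strictly to
$\pi/(2\sqrt b)$.
\end{itemize}
The last item gives the lower bound on $x_0$. These four curves bound an
L-shaped region. Small and large half circles are mapped to almost straight
segments which close its two ends. By the argument principle, $X$ is a
conformal map onto this region, which contains the half strip
$\{\Re x>0,\ 0<\Im x<\de\}$. The function $\sqrt{X^{-1}}$, with values in the
fourth quadrant, continues $\ph_0$ to the half strip. Reflection in the two
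axes gives the continuation to the strip. In the closed strip $\ph_0$ is
bounded, and $W_0$ vanishes only at $\pm x_0\pm i\de$.

At $z_0$ we have $\ph_0=-i$. Near this point,
\[
 t=\int_0^{W_0}\frac{dW}{2(1-W)\sqrt{L(W-1)-b}}
  =\frac{W_0}{2\sqrt{\log(1/|W_0|)}}\,(1+o(1)).
\]
Together with $\ph_0'=-\ph_0\sqrt{L(\ph_0^2)-b}$, this gives \eqref{eq:local}
and the bounds on $W_0$. The expansion of $X$ at $s=0$ gives the decay of
$\ph_0$. The remaining bounds follow from \eqref{eq:soliton} and the first two
derivatives of its first equation.
\end{proof}

We will often use that, for $d\geq\eps$,
\begin{equation}\label{eq:logs}
 1\leq\frac\La\ell\leq1+\log\frac d\eps.
\end{equation}

\begin{proposition}\label{prop:Melnikov}
As $\eps\to0$, the Melnikov function satisfies
\[
 \MM=-\frac{2\pi}{\sqrt\La}\,e^{-\kk\de/\eps}
 \left(\cos\frac{\kk x_0}{\eps}+o(1)\right).
\]
\end{proposition}
\begin{proof}
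Let $H$ be the derivative of $x\mapsto N(\ph_0(x))$, that is,
\[
 H=\om\ph_0'-\ph_0'''=\left(1-\frac1{W_0}+\frac{2\ph_0^2}{W_0^2}\right)\ph_0'.
\]
Since $N(\ph_0)$ is even, integration by parts gives
$\MM=(i/\xi_\eps)\int H(x)e^{i\xi_\eps x}dx$. We move the path to
$\Im x=\de-\eps$. By symmetry, $\MM$ is twice the real part of the
contribution of the half line $\Re x\geq0$.

The points with $|x-z_0|\geq1$ contribute $\OO(\eps e^{-\kk\de/\eps})$. For
the others we put $x=z_0+\eps s$, with $\Im s=-1$. By \eqref{eq:local},
$\eps^2\sqrt\La\,H$ tends pointwise to $-i/(2s^2)$. By \eqref{eq:bounds} and
\eqref{eq:logs}, it is bounded by $C|s|^{-2}(1+\log|s|)^{1/2}$. Dominated
convergence shows that the half line contributes
\[
 \frac{e^{i\xi_\eps z_0}}{2\kk\sqrt\La}
 \left(\int_{\Im s=-1}\frac{e^{i\kk s}}{s^2}\,ds+o(1)\right)
 =-\frac{\pi}{\sqrt\La}\,e^{i\xi_\eps z_0}(1+o(1)).
\]
It remains to use \eqref{def:xi}.
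\end{proof}

\subsection{Validity of the Melnikov function}
The zeros of $\MM$ do not by themselves give solitons. Indeed, $\ph_0$ solves
\eqref{eq:profile} only up to an error of order $\eps$, whereas $\MM$ is
exponentially small. The next theorem shows that $\MM$ is nevertheless the
first order of the true obstruction.

\begin{theorem}\label{th:Main}
There exist $\eps_0,r_0,C>0$ and a continuous real function $\la(k,\om,\eps)$,
defined on $\PP\times(0,\eps_0)$, with the following properties.
\begin{enumerate}
\item It satisfies $|\la-\MM|\leq C\La^{-1}e^{-\kk\de/\eps}$. Therefore, as
$\eps\to0$,
\begin{equation}\label{eq:lambda}
 \la=-\frac{2\pi}{\sqrt\La}\,e^{-\kk\de/\eps}
 \left(\cos\frac{\kk x_0}{\eps}+o(1)\right).
\end{equation}
\item If $\la=0$, then \eqref{eq:profile} has a real-analytic solution $\ph$
such that $\ph(-x)=\ol{\ph(x)}$ and $|\ph-\ph_0|_\mu\leq C\eps$.
\item If $\la\neq0$, then \eqref{eq:profile} has no $C^1$ solution such that
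$|\ph-\ph_0|_\mu\leq r_0$.
\end{enumerate}
\end{theorem}
We prove this theorem in Section \ref{sec:Proof}. To express its consequences
in terms of the lattice, we introduce the phase
\[
 \Theta(k,\om,J)=\frac{\kk x_0}{\eps}=\kk(k)\,x_0(\om)\sqrt{J\cos k}.
\]

\begin{corollary}\label{coro:Main}
Equation \eqref{eq:DNLS}--\eqref{def:f} has travelling solitons of the form
\eqref{def:ansatz}, with $|\ph-\ph_0|_\mu\leq C\eps$, in the following cases.
\begin{enumerate}
\item Given $k\in(k_*,\pi/2)$ and $\om\in(0,1)$, for a sequence of couplings
such that
\[
 \sqrt{J_j}=\frac{\pi\left(j+\frac12\right)+o(1)}{\kk\,x_0\sqrt{\cos k}},
 \qquad j\to\infty.
\]
\item Given $\om\in(0,1)$ and $k_*<k_1<k_2<\pi/2$, for every large $J$ and at
least $c\sqrt J$ values of $k\in[k_1,k_2]$.
\item Given $k\in(k_*,\pi/2)$, for every large $J$ and at least $c\sqrt J$
values of $\om$.
\end{enumerate}
Conversely, if $(k,\om)\in\PP$ and there is a travelling soliton with
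$|\ph-\ph_0|_\mu\leq r_0$, then the distance from $\Theta$ to $\pi/2+\pi\ZZ$
is $o(1)$ as $J\to\infty$.
\end{corollary}
\begin{proof}
By \eqref{eq:lambda}, for large $J$ the function $\la$ has the sign of
$(-1)^{j+1}$ when $\Theta=j\pi$. So it vanishes on any path of parameters
along which $\Theta$ goes from $j\pi$ to $(j+1)\pi$. Every zero satisfies
$\cos\Theta=o(1)$, which also gives the converse statement.

For the first item we vary $J$. For the second we vary $k$ and use that
$\kk(k)\sqrt{\cos k}$ is strictly decreasing. For the third we vary $\om$ in a
compact interval on which $x_0$ is not constant. Such an interval exists
because $x_0>\pi/(2\sqrt{1-\om})$.
\end{proof}

\begin{remark}
The error bound in the first item of Theorem \ref{th:Main} is smaller than the
main term only by a factor $\La^{-1/2}$. Thus, the lower bound on $J$ which
comes from our proof is very large. We do not claim that these solitons can be
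continued to those computed in \cite{MCKC06}.
\end{remark}

\section{Proof of Theorem \ref{th:Main}}\label{sec:Proof}
We add to \eqref{eq:profile} a forcing term which compensates for the
resonance, and we solve the new equation up to a distance $\eps$ of the
singularities. The coefficient of this term will be $\la$.

We work in the strip $S_\eps=\{|\Im x|\leq\de-\eps\}$, where $d\geq\eps$. For
functions continuous on $S_\eps$ and holomorphic in its interior, we define
\[
 \|w\|=\sup_{x\in S_\eps}e^{\mu|\Re x|}|w(x)|,\qquad
 \|F\|_1=\sup_{|y|\leq\de-\eps}\int_\RR e^{\mu|s|}|F(s+iy)|\,ds.
\]
Moving the path of integration to the lower boundary of $S_\eps$, we obtain
\begin{equation}\label{eq:Fourier}
 \big|\wh F(\xi_\eps)\big|\leq e^{-\xi_\eps(\de-\eps)}\|F\|_1.
\end{equation}
Let $\XX$ be the real Banach space of the functions with $\|w\|<\infty$ and
$w(-\ol x)=\ol{w(x)}$. This symmetry is equivalent to $\wh w$ being real. We
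denote by $w_e$ and $w_o$ the even and odd parts of $w$. For $\ph\in\XX$ and
real $x$ we have $\ol{\ph(x)}=\ph(-x)$. Hence the holomorphic extension of the
nonlinearity is
\begin{equation}\label{def:Next}
 N(\ph)=\left(1-\frac1W\right)\ph,\qquad W=1+\ph_e^2-\ph_o^2,
\end{equation}
as long as $W$ does not vanish.

The forcing term is $E=M_0E^0$, where
\[
 E^0(x)=\frac{e^{i\xi_\eps x-x^2}}{\sqrt\pi\,m_0(\xi_\eps)}.
\]
Its Fourier transform is real, and $\wh E(\xi_\eps)=1$. We study the equation
\begin{equation}\label{eq:modified}
 M\ph=N(\ph)-\la E.
\end{equation}
Taking Fourier transforms, we see that every integrable solution satisfies
\begin{equation}\label{eq:lambdaFormula}
 \la=\wh{N(\ph)}(\xi_\eps).
\end{equation}

\begin{proposition}\label{prop:Existence}
If $\eps$ is small enough, equation \eqref{eq:modified} has a solution
$(\ph,\la)\in\XX\times\RR$ such that
\[
 |\ph-\ph_0|_\mu\leq C\eps,\qquad \|N(\ph)-N(\ph_0)\|_1\leq C\La^{-1}.
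\]
\end{proposition}

\begin{proposition}\label{prop:Uniqueness}
There exists $r_1>0$ such that, if $\eps$ is small enough, equation
\eqref{eq:modified} has at most one solution
$(\ph,\la)\in C^1(\RR,\mathbb C)\times\mathbb C$ with
$|\ph-\ph_0|_\mu\leq r_1$ and
\begin{equation}\label{eq:orth}
 \int_\RR(\Re\ph)\,\ph_0'\,dx=\int_\RR(\Im\ph)\,\ph_0\,dx=0.
\end{equation}
\end{proposition}
These propositions are proved in Sections \ref{sec:FixedPoint} and
\ref{sec:Uniqueness}. Let us first see that they imply the theorem.

\begin{proof}[Proof of Theorem \ref{th:Main}]
Let $(\ph,\la)$ be given by Proposition \ref{prop:Existence}. The first item
follows from \eqref{eq:lambdaFormula}, \eqref{eq:Fourier}, \eqref{def:xi} and
Proposition \ref{prop:Melnikov}. The second item is immediate.

To prove that $\la$ is continuous, take a convergent sequence of parameters in
$\PP\times(0,\eps_0)$. The corresponding functions $\ph$ are holomorphic and
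uniformly bounded by $Ce^{-\mu|\Re x|}$ in a fixed strip. Along a subsequence
they converge locally uniformly, and so do the numbers
\eqref{eq:lambdaFormula}. The limit solves \eqref{eq:modified}, and it
satisfies \eqref{eq:orth} by parity. By Proposition \ref{prop:Uniqueness}, it
is the solution associated with the limit parameters.

Finally, let $\psi$ solve \eqref{eq:profile}, with $|\psi-\ph_0|_\mu\leq r_0$.
Consider the map
\[
 (a,\theta)\mapsto\left(\int\Re(e^{i\theta}\psi(x))\,\ph_0'(x-a)\,dx,\
 \int\Im(e^{i\theta}\psi(x))\,\ph_0(x-a)\,dx\right).
\]
For $\psi=\ph_0$ it vanishes at the origin, where its Jacobian matrix is
diagonal with entries $\int(\ph_0')^2$ and $\int\ph_0^2$. Hence, if $r_0$ is
small, it has a zero $(a,\theta)=\OO(r_0)$. The function
$e^{i\theta}\psi(\cdot+a)$ solves \eqref{eq:modified} with coefficient zero,
satisfies \eqref{eq:orth}, and is $\OO(r_0)$-close to $\ph_0$. For $r_0$ small
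enough, Proposition \ref{prop:Uniqueness} gives $\la=0$.
\end{proof}

\subsection{The resonant operator}\label{sec:Resonant}
The operator $M_0^{-1}$ is the convolution with
$e^{-\sqrt\om|x|}/(2\sqrt\om)$. We show that the inverse of $M$ differs from
it by a convolution whose kernel is of size $\eps$. Convolutions are always
taken along horizontal lines, so there is no loss of domain.

\begin{lemma}\label{lemma:K}
For small $\eps$ there is a linear operator $K$ with the following property.
Let $F$ be continuous on $S_\eps$, holomorphic in its interior, and bounded by
a multiple of $e^{-2\mu|\Re x|}$. Then $w=M_0^{-1}F+KF$ solves
\[
 Mw=F-\wh F(\xi_\eps)E,\qquad\text{and}\qquad \|KF\|\leq C\eps\|F\|_1.
\]
If $F\in\XX$, then $KF\in\XX$. The same statement holds for continuous
functions on $\RR$, with the norms $|KF|_\mu$ and $\int e^{\mu|x|}|F|\,dx$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:kappa} and the linear growth of $D$, its only zeros in a
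thin strip $|\Im\eta|\leq\eta_0<1$ are $0$ and $\kk$. In this strip,
\begin{equation}\label{eq:partial}
 \frac1{D(\eta)}=\frac1{\eta^2}+\frac{A_0}\eta+\frac{A_1}{\eta-\kk}
 +\frac{A_2}{\eta+i}+R(\eta),\qquad |R(\eta)|\leq\frac C{1+|\eta|^2}.
\end{equation}
Here $A_0=\tau/3$, $A_1=1/D'(\kk)$, and $A_2$ is defined by
$A_0+A_1+A_2=-1/(2\tau)$.

Let $|\Im\xi|\leq\mu$ and fix a small $\eta_1>0$. If $|\eps\xi|\leq\eta_1$,
then
\[
 m-\om=\xi^2(1+\OO(\eps|\xi|)),\qquad m=m_0(1+\OO(\eps|\xi|)),
\]
because $|m_0|\geq c(1+|\xi|^2)$. If $|\eps\xi|\geq\eta_1$, then
$|m-\om|\geq c\eps^{-1}|\xi-\kk/\eps|$. It follows that $\xi_\eps$ is the only
zero of $m$ with $|\Im\xi|\leq\mu$.

On the two lines $\Im\xi=\pm\mu$, formula \eqref{eq:partial} gives
\begin{equation}\label{eq:symbol}
\begin{split}
 \frac1m-\frac1{m_0}={}&\eps\left(\frac{A_0}\xi+\frac{A_1}{\xi-\kk/\eps}
 +\frac{A_2}{\xi+i/\eps}\right)\\
 &+\eps^2R(\eps\xi)-\om\left(\frac1{m(m-\om)}-\frac1{m_0\xi^2}\right).
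\end{split}
\end{equation}
The last term is $\OO(\eps|\xi|^{-3})$ for $|\eps\xi|\leq\eta_1$. It is
$\OO(\eps^2|\xi-\kk/\eps|^{-2}+|\xi|^{-4})$ for $|\eps\xi|\geq\eta_1$. Thus
the second line of \eqref{eq:symbol} has $L^1$ norm $\OO(\eps)$.

If $p$ is not on the line $\Im\xi=\pm\mu$, the inverse Fourier transform of
$1/(\xi-p)$ along this line is supported on a half line. There it has modulus
$|e^{ipx}|\leq e^{\mp\mu x}$. Therefore, the inverse transforms $k^\pm$ of
\eqref{eq:symbol} along the two lines satisfy
\[
 |k^\pm(x)|\leq C\eps e^{\mp\mu x}.
\]
By the residue theorem, $k^+-k^-$ is a multiple of $e^{i\xi_\eps x}$.

Let $F_\sharp=F-\wh F(\xi_\eps)E$. Its transform vanishes at $\xi_\eps$, so
$k^+*F_\sharp=k^-*F_\sharp$. We define
\[
 KF=k^\pm*F_\sharp-\wh F(\xi_\eps)E^0.
\]
Then $w=M_0^{-1}F_\sharp+k^\pm*F_\sharp$ has transform $\wh{F_\sharp}/m$. This
proves the equation for $w$, and also that $K$ preserves the symmetry.

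On $S_\eps$ we have
$|E|+\eps^{-2}|E^0|\leq Ce^{\xi_\eps(\de-\eps)}e^{-(\Re x)^2/2}$. By
\eqref{eq:Fourier},
\[
 \|F_\sharp\|_1\leq C\|F\|_1,\qquad
 \|\wh F(\xi_\eps)E^0\|\leq C\eps^2\|F\|_1.
\]
To conclude, we use $k^+$ when $\Re x\geq0$ and $k^-$ when $\Re x\leq0$. On
the real line the proof is the same, with $\de-\eps$ replaced by $0$.
\end{proof}

\subsection{The linearized operator}\label{sec:Linearized}
The differential of \eqref{def:Next} is
\begin{equation}\label{eq:DN}
 DN(\ph)w=\left(1-\frac1W\right)w+\frac{2\ph}{W^2}(\ph_ew_e-\ph_ow_o).
\end{equation}
At $\ph_0$ it equals $\VV w=V_+w_e+V_-w_o$, where
\[
 V_-=1-\frac1{W_0},\qquad V_+=V_-+\frac{2\ph_0^2}{W_0^2}.
\]
Proposition \ref{prop:Sing} gives
\begin{equation}\label{eq:V}
 |V_\pm|\leq Cd^{-2}\ell^{-1}e^{-2\mu|\Re x|}.
\end{equation}
We need to invert $\LL=M_0-\VV$. To state the bounds, we write
\[
 [F]_{\alpha,\beta}=\sup_{S_\eps}d^\alpha\ell^\beta e^{\mu|\Re x|}|F|.
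\]

\begin{lemma}\label{lemma:L}
For each $F\in\XX$, the equation $\LL\rho=F$ has a unique solution
$\rho=\LL^{-1}F\in\XX$. It satisfies
\begin{enumerate}
\item $\|\rho\|\leq C\La^{1/2}[F]_{2,1}$,
\item $\|\rho\|\leq C\eps^{-1}\La^{-\beta}[F]_{3,\beta}$, for $\beta=1/2$ and
$\beta=3/2$,
\item $\|\rho\|\leq C[F]_{1,0}$, if $F$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
The even and odd parts of $\rho$ solve ordinary differential equations, with
operators $M_0-V_+$ and $M_0-V_-$ respectively. On the real line, the decaying
solutions of the homogeneous equations are the multiples of $\ph_0'$ and of
$\ph_0$ respectively. Both have the wrong parity. The operators
$M_0^{-1}V_\pm$ are compact for the norm $|\cdot|_\mu$. By the Fredholm
alternative, there is a unique solution on $\RR$ with $|\rho|_\mu<\infty$ and
the required symmetry, and $|\rho|_\mu+|\rho'|_\mu\leq C|F|_\mu$.

We continue it along vertical segments. Let $U$ be the square
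\[
 |\Re x-x_0|\leq r,\qquad \de-r\leq\Im x\leq\de,
\]
with $r$ small and fixed. Outside $U$ and its three mirror images, Gronwall's
inequality bounds $\rho$ and $\rho'$ by $C[F]_{\alpha,\beta}e^{-\mu|\Re x|}$.
By symmetry it remains to consider $U$, where we use variation of constants
starting from the lower side.

For the even part we take the solutions
\[
 y_1=\ph_0',\qquad y_2=\ph_0'\int_{z_0}^x(\ph_0')^{-2}.
\]
Their Wronskian is $1$. By \eqref{eq:local}, $|y_1|\leq C\ell^{1/2}$ and
$|y_2|\leq Cd\ell^{-1/2}$. If $s$ lies vertically below $x$, then
$d(s)\geq d(x)$ and $\ell(s)\leq\ell(x)$, so that
\[
 |y_1(x)y_2(s)-y_2(x)y_1(s)|\leq C\ell(x)^{1/2}\,d(s)\,\ell(s)^{-1/2}.
\]
Along the vertical segment, $d(s)$ is comparable to
$|\Re x-x_0|+\de-\Im s$. Hence
\[
 \|\rho_e\|\leq C\La^{1/2}\left(1+\int_\eps^1
 \sigma^{1-\alpha}\left(1+\log\tfrac1\sigma\right)^{-\beta-1/2}d\sigma\right)
 [F_e]_{\alpha,\beta}.
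\]
For the odd part we take $y_1=\ph_0$ and $y_2=\ph_0\int_{z_0}^x\ph_0^{-2}$,
which satisfy $|y_1|\leq C$ and $|y_2|\leq Cd$. In the same way,
\[
 \|\rho_o\|\leq C\left(1+\int_\eps^1
 \sigma^{1-\alpha}\left(1+\log\tfrac1\sigma\right)^{-\beta}d\sigma\right)
 [F_o]_{\alpha,\beta}.
\]
For $(\alpha,\beta)=(2,1)$, the first integral is bounded and the second is
$\log\La$. For $\alpha=3$, they are $\OO(\eps^{-1}\La^{-\beta-1/2})$ and
$\OO(\eps^{-1}\La^{-\beta})$, by \eqref{eq:logs}. For $(\alpha,\beta)=(1,0)$,
the second is bounded. This gives the three estimates.
\end{proof}

\subsection{The complex profile: proof of Proposition \ref{prop:Existence}}
\label{sec:FixedPoint}
We first remove the third order dispersion. Let $\zeta=\tau\eps/3$ and
\[
 \Phi=\ph_0-i\zeta\ph_0'\in\XX.
\]
Let $B(x)$ be the maximum of $|\ph_0''''|$ on the segment $[x-\eps,x+\eps]$.
Taylor's formula gives
\[
 M\ph_0=M_0\ph_0-i\zeta\ph_0'''+\OO(\eps^2B),\qquad
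 M\ph_0'=M_0\ph_0'+\OO(\eps B).
\]
For $x\in S_\eps$, the function $d$ varies at most by a factor $2$ on that
segment. Therefore, by \eqref{eq:bounds},
\begin{equation}\label{eq:residual}
 M\Phi=N(\ph_0)-i\zeta\om\ph_0'+q,\qquad
 |q|\leq C\eps^2d^{-3}\ell^{-1/2}e^{-2\mu|\Re x|}.
\end{equation}

We look for $\ph=\Phi+w$, with $w$ in the ball
$\mathcal B=\{w\in\XX:\|w\|\leq R\eps\}$. The constant $R$ is chosen below.
We define
\[
 F(w)=N(\Phi+w)-M\Phi,\qquad G(w)=F(w)-\VV w,
\]
and
\begin{equation}\label{def:T}
 \TTT(w)=\chi+\LL^{-1}\big(\VV\chi+G(w)\big),\qquad\text{where }\chi=KF(w).
\end{equation}
Suppose that $w=\TTT(w)$. Then $\rho=w-\chi$ satisfies
$M_0\rho=\VV w+G(w)=F(w)$, so that $w=M_0^{-1}F(w)+KF(w)$. By Lemma
\ref{lemma:K}, $\ph=\Phi+w$ solves \eqref{eq:modified} with the real number
$\la=\wh{F(w)}(\xi_\eps)$. We show that $\TTT$ is a contraction of
$\mathcal B$.

For $w\in\mathcal B$ we have
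\[
 |\ph_e-\ph_0|\leq R\eps e^{-\mu|\Re x|},\qquad
 |\ph_o|\leq C_R\,\eps\ell^{1/2}e^{-\mu|\Re x|}.
\]
It follows that $|W-W_0|\leq C_R\,\eps e^{-2\mu|\Re x|}$. On the other hand,
$d\sqrt\ell$ is an increasing function of $d$, so $|W_0|\geq c\eps\sqrt\La$ on
$S_\eps$. Hence
\begin{equation}\label{eq:W}
 |W/W_0-1|\leq C_R\La^{-1/2}.
\end{equation}
In particular, $F$ is well defined on $\mathcal B$ for small $\eps$.

We will also need the following consequence of \eqref{eq:logs}. On every
horizontal line of $S_\eps$,
\begin{equation}\label{eq:integrals}
 \int d^{-\alpha}\ell^{-\beta}e^{-\mu|\Re x|}\,|dx|\leq
 \begin{cases}
 C\eps^{1-\alpha}\La^{-\beta},&\alpha>1,\ \beta\geq0,\\
 C\La,&\alpha=1,\ \beta=0.
 \end{cases}
\end{equation}

Let us bound $\TTT(0)$. For $\ph=\Phi$ one has $W=W_0+\zeta^2(\ph_0')^2$. By
\eqref{eq:residual}, $F(0)=G(0)=F_1+F_2$, where
\[
 F_1=\left(\frac1{W_0}-\frac1W\right)\ph_0-q,\qquad
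 F_2=-i\zeta\left(1-\om-\frac1W\right)\ph_0'.
\]
The function $F_2$ is odd. The first term of $F_1$ is
$\OO(\eps^2d^{-2}e^{-2\mu|\Re x|})$. Thus
\[
 |F_1|\leq C\eps^2d^{-3}\ell^{-1/2}e^{-2\mu|\Re x|},\qquad
 |F_2|\leq C\eps d^{-1}e^{-2\mu|\Re x|}.
\]
By \eqref{eq:integrals}, $\|F(0)\|_1\leq C\La^{-1/2}$. Lemma \ref{lemma:K}
then gives $\|KF(0)\|\leq C\eps\La^{-1/2}$. By \eqref{eq:V} and the three
items of Lemma \ref{lemma:L},
\[
 \|\LL^{-1}\VV KF(0)\|\leq C\eps,\qquad
 \|\LL^{-1}F_1\|\leq C\eps\La^{-1/2},\qquad \|\LL^{-1}F_2\|\leq C\eps.
\]
So $\|\TTT(0)\|\leq C_1\eps$, with $C_1$ independent of $R$. We take $R=2C_1$.

Now we bound the Lipschitz constant. By \eqref{eq:DN} and \eqref{eq:W}, for
$w\in\mathcal B$ the coefficients of $DN(\Phi+w)-\VV$ are bounded by
\[
 C\eps\left(\frac1{|W_0|^3}+\frac{\ell^{1/2}}{|W_0|^2}\right)e^{-2\mu|\Re x|}
 \leq C\eps\,d^{-3}\ell^{-3/2}e^{-2\mu|\Re x|},
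\]
where we have used $d\ell\leq1$. Therefore, for $w,\wt w\in\mathcal B$,
\[
\begin{split}
 |G(w)-G(\wt w)|&\leq C\eps\,d^{-3}\ell^{-3/2}e^{-3\mu|\Re x|}\|w-\wt w\|,\\
 |F(w)-F(\wt w)|&\leq C\,d^{-2}\ell^{-1}e^{-3\mu|\Re x|}\|w-\wt w\|.
\end{split}
\]
The second inequality and \eqref{eq:integrals} give
\begin{equation}\label{eq:LipF}
 \|F(w)-F(\wt w)\|_1\leq C\eps^{-1}\La^{-1}\|w-\wt w\|.
\end{equation}
By Lemma \ref{lemma:K}, the map $w\mapsto\chi$ has Lipschitz constant
$C\La^{-1}$. By Lemma \ref{lemma:L}, the maps $w\mapsto\LL^{-1}\VV\chi$ and
$w\mapsto\LL^{-1}G(w)$ have Lipschitz constants $C\La^{-1/2}$ and
$C\La^{-3/2}$. Hence $\mathrm{Lip}\,\TTT\leq C\La^{-1/2}\leq1/2$ for small
$\eps$, and $\TTT$ has a fixed point $w\in\mathcal B$.

On the real line $|\Phi-\ph_0|_\mu\leq C\eps$, which gives the first bound of
the proposition. For the second, \eqref{eq:LipF} gives
$\|N(\ph)-N(\Phi)\|_1\leq C\La^{-1}$. Moreover,
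\[
 |N(\Phi)-N(\ph_0)|\leq C\eps d^{-1}e^{-2\mu|\Re x|},
\]
so that $\|N(\Phi)-N(\ph_0)\|_1\leq C\eps\La$. This completes the proof.\qed

\subsection{Uniqueness: proof of Proposition \ref{prop:Uniqueness}}
\label{sec:Uniqueness}
Here all functions are defined on the real line, and no symmetry is assumed.
The differential $DN(\ph_0)$ multiplies the real part by $V_+$ and the
imaginary part by $V_-$. The operator $A=I-M_0^{-1}DN(\ph_0)$ is a compact
perturbation of the identity for the norm $|\cdot|_\mu$. Its kernel is spanned
over $\RR$ by $\ph_0'$ and $i\ph_0$. Hence $|h|_\mu\leq C|Ah|_\mu$ for every
$h$ which satisfies \eqref{eq:orth}.

Let $\ph$ and $\wt\ph$ be two solutions as in the statement. By
\eqref{eq:lambdaFormula}, Lemma \ref{lemma:K} and the injectivity of the
Fourier transform, both satisfy $\ph=M_0^{-1}N(\ph)+KN(\ph)$. Their difference
$h$ solves
\[
 Ah=M_0^{-1}\big(N(\ph)-N(\wt\ph)-DN(\ph_0)h\big)+K\big(N(\ph)-N(\wt\ph)\big).
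\]
The first term has norm at most $Cr_1|h|_\mu$. Since $N$ is cubic at the
origin, $|N(\ph)-N(\wt\ph)|\leq Ce^{-3\mu|x|}|h|_\mu$, so the second term has
norm at most $C\eps|h|_\mu$. Thus $|h|_\mu\leq C(r_1+\eps)|h|_\mu$, and $h=0$
if $r_1$ and $\eps$ are small. By \eqref{eq:lambdaFormula}, the two values of
$\la$ also coincide.\qed

\section{The fourth order model}\label{sec:Fourth}
Keeping one more term in the continuum approximation of standing waves leads
to the equation
\begin{equation}\label{eq:fourth}
 \eps^2\ph''''+\ph''-\om\ph+\frac{\ph^3}{1+\ph^2}=0,
\end{equation}
whose origin is a saddle-centre. The parameter values in the next theorem were
predicted in \cite{AKLP19} by formal arguments and checked there numerically.

\begin{theorem}\label{th:Fourth}
For each $\om\in(0,1)$, there is a sequence $\eps_j\to0$ with
\[
 \frac{x_0}{\eps_j}=\pi\left(j+\frac12\right)+o(1)
\]
for which \eqref{eq:fourth} has a real even solution such that
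$|\ph-\ph_0|_\mu\leq C\eps_j$.
\end{theorem}
\begin{proof}
The equation has the form $M\ph=N(\ph)$, now with $D(\eta)=\eta^2-\eta^4$ and
$\kk=1$. We repeat Section \ref{sec:Proof} in the space of even functions
which are real on $\RR$. There are two changes.

First, $m$ has two zeros $\pm\xi_\eps$ in the strip $|\Im\xi|\leq\mu$. Formula
\eqref{eq:partial} is replaced by
\[
 \frac1{D(\eta)}=\frac1{\eta^2}-\frac1{2(\eta-1)}+\frac1{2(\eta+1)}.
\]
The bounds on $k^\pm$ follow as before, and $k^+-k^-$ is now a combination of
$e^{i\xi_\eps x}$ and $e^{-i\xi_\eps x}$. We replace $E^0(x)$ by
$\gamma(E^0(x)+E^0(-x))$, where $\gamma=(1+e^{-\xi_\eps^2})^{-1}$, so that
$\wh E(\pm\xi_\eps)=1$. For even $F$, the transform of $F_\sharp$ vanishes at
both zeros. Hence Lemma \ref{lemma:K} holds for even functions.

Second, we take $\zeta=0$ and $\Phi=\ph_0$. Then \eqref{eq:residual} holds
with $q=-\eps^2\ph_0''''$.

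The rest of the proof is unchanged. It gives a continuous real function
$\la(\eps)$ which satisfies \eqref{eq:lambda} with $\kk=1$, and whose zeros
correspond to solutions of \eqref{eq:fourth}. The theorem follows from the
intermediate value theorem.
\end{proof}

\end{document}
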